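# Bulk universality of repulsive particle systems by coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götze and Venker proved that the bulk correlations of a log-gas with an additional smooth pair interaction are given by the sine kernel. We give a short proof of their theorem. Prescribing the positions of $k$ particles amounts to moving $k$ particles by a small distance, and such a move hardly changes the additional interaction. The sine kernel itself is read off from a $2\times2$ differential equation, so no universality theorem is quoted. The proof needs no analyticity and gives an explicit convexity threshold for every interaction.

## 1. Introduction and main results

The sine kernel was discovered in the eigenvalue statistics of Hermitian random matrices. It is expected to govern many other particle systems on the line whose repulsion at short distances is quadratic. Götze and Venker [14] confirmed this for the densities
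$$
P^h_{N,Q}(x):=\frac1{Z^h_{N,Q}}\prod_{i<j}|x_i-x_j|^2\exp\Big\{-N\sum_{j=1}^NQ(x_j)-\sum_{i<j}h(x_i-x_j)\Big\},\qquad x\in\mathbb R^N. \tag{1}
$$
The aim of this paper is a simpler proof of their result. We use the same symbol for a measure and its density, and we write $P_{N,Q}$ for (1) with $h=0$. The $k$th correlation function is the marginal density
$$
\rho^{h,k}_{N,Q}(x_1,\dots,x_k):=\int P^h_{N,Q}(x)\,dx_{k+1}\cdots dx_N .
$$

For $h=0$, (1) is the eigenvalue distribution of a unitary invariant ensemble, and bulk universality is classical; see, for example, [11, 17, 21]. For $h\ne0$, global asymptotics go back to [8]. The local result of [14] was extended to other repulsion exponents, in a weaker sense of convergence, in [29], to unfolded particles in [24], and to the edge in [16]. Recently, Bourgade and Huang [7] gave a general criterion for universality in terms of loop equations. Its conclusion is convergence of point processes in distribution, whereas the statement considered here is locally uniform convergence of the correlation functions.

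To state the results, put
$$
\alpha_Q:=\inf_{t}Q''(t),\qquad \alpha^h:=\sup_t\,(-h''(t)),\qquad \mathbb S(t):=\frac{\sin\pi t}{\pi t},\quad \mathbb S(0):=1 .
$$

**Theorem 1.1.** *Let $h$ be a real, even Schwartz function, and let $Q\in C^3(\mathbb R)$ be even with $\alpha_Q>\alpha^h$. There is a probability measure $\mu=\mu_Q^h$, supported on an interval $[-b,b]$ and with a continuous density that is positive on $(-b,b)$, such that for every $k$ and every bounded continuous $g:\mathbb R^k\to\mathbb R$,*
$$
\lim_{N\to\infty}\int g\,\rho^{h,k}_{N,Q}\,d^kt=\int g\,d\mu^{\otimes k}.
$$

The main result concerns the local scale.

**Theorem 1.2.** *Under the same assumptions, for every $k$,*
$$
\lim_{N\to\infty}\frac1{\mu(a)^k}\,\rho^{h,k}_{N,Q}\Big(a+\frac{t_1}{N\mu(a)},\dots,a+\frac{t_k}{N\mu(a)}\Big)=\det\big[\mathbb S(t_i-t_j)\big]_{i,j\le k},
$$
*uniformly for $t$ in compact subsets of $\mathbb R^k$ and $a$ in compact subsets of $(-b,b)$.*

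**Remark.** (a) These statements contain Theorems 1.1 and 1.2 of [14]. There $h$ and $Q$ are real analytic, and the threshold $\sup(-h'')$ is stated for positive semi-definite $h$ only. For other $h$ the threshold is an unspecified constant.

(b) The "compact proper subsets of the support" in [14] are to be read as compact subsets of its interior. The scaling requires this, and the proof in [14] treats that case.

The proof in [14] constructs a comparison ensemble by a fixed point theorem and controls it with Shcherbina's estimate [25] for expectations of linear statistics. After a truncation, it linearizes the interaction by Gaussian processes and applies the universality theorem of Levin and Lubinsky [17] to their sample paths. It then continues analytically in a coupling constant. The same linearization underlies [16, 24].

From [14] we keep the splitting of the interaction into a mean field and a quadratic remainder, and the use of Fourier modes and concentration to bound that remainder. The other steps are replaced by three observations.

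1. The measure (1) is itself uniformly log-concave on ordered configurations. If the mean field is formed with the exact one-particle marginal, the remainder is exactly centered, and the relative entropy with respect to the comparison ensemble is bounded.
2. On the scale $1/N$, the orthogonal functions of the comparison ensemble solve a differential equation with almost constant coefficients. This gives the sine kernel.
3. The comparison ensemble can be coupled with its conditioned version so that only $k$ particles move, each by $o(1)$.

The paper is organized as follows. Section 2 introduces the comparison ensemble, and Section 3 identifies the limiting measure. Section 4 treats the kernel, and Section 5 the coupling. The theorems are proved in Section 6. Apart from the standard algebraic formulas for orthogonal polynomial ensembles, we use four classical results, which are stated in the Appendix.

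Throughout, $c:=\alpha_Q-\alpha^h>0$, and $C$ denotes constants that do not depend on $N$.

## 2. The associated unitary invariant ensemble

Write $P_N^h:=P^h_{N,Q}$, and let $\mu_N$ be its one-particle marginal, which is even. Define
$$
V_N:=Q+h*\mu_N,\qquad \xi_x:=\sum_{j=1}^N\delta_{x_j}-N\mu_N,\qquad \mathcal U(x):=-\frac12\iint h(s-t)\,d\xi_x(s)\,d\xi_x(t).
$$
Then $V_N$ is even and $V_N''\ge c$. Our comparison ensemble is $P_N:=P_{N,V_N}$. Expectations under $P_N$ and $P_N^h$ are denoted by $\mathbb E_N$ and $\mathbb E_N^h$.

Up to an additive constant, $\mathcal U(x)$ equals $N\sum_j(h*\mu_N)(x_j)-\sum_{i<j}h(x_i-x_j)$. Hence
$$
P_N^h=D_NP_N,\qquad D_N:=e^{\mathcal U}/\mathbb E_Ne^{\mathcal U},\qquad\text{and}\qquad \partial_j\mathcal U(x)=-(h'*\xi_x)(x_j). \tag{2}
$$
The effect on $\mathcal U$ of moving particles will be measured by
$$
\Gamma(x):=\|h*\xi_x\|_\infty+\|h'*\xi_x\|_\infty .
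$$

**Lemma 2.1.** *For every $\lambda>0$ we have $\sup_N\mathbb E_N^he^{\lambda\Gamma}<\infty$. Moreover, $\sup_N\mathbb E_N[D_N\log D_N]<\infty$.*

*Proof.* On the convex set $\{x_1<\dots<x_N\}$, the Hessian form of $-\log P_N^h$ is
$$
N\sum_jQ''(x_j)v_j^2+\sum_{i<j}\Big(\frac2{(x_i-x_j)^2}+h''(x_i-x_j)\Big)(v_i-v_j)^2\ \ge\ cN|v|^2,
$$
because $\sum_{i<j}(v_i-v_j)^2\le N|v|^2$. The same lower bound holds for $P_N$, since $V_N''\ge c$. So Theorem A.1, with $\kappa=cN$, applies to symmetric functions under both measures.

By the choice of $\mu_N$, the statistic $\hat\xi_x(t):=\int e^{-its}d\xi_x(s)$ has mean zero under $P_N^h$. Theorem A.1(a), applied to its real and imaginary parts, gives $\mathbb E_N^h|\hat\xi_x(t)|^2\le t^2/c$. Writing $h(s)=\int e^{its}\hat h(t)\,dt$, we obtain
$$
\mathbb E_N^h\Gamma\le\int(1+|t|)\,|\hat h(t)|\ \mathbb E^h_N|\hat\xi_x(t)|\,dt\le C .
$$
The function $\Gamma$ is Lipschitz with constant $\sqrt N(\|h'\|_\infty+\|h''\|_\infty)$. The first claim therefore follows from Theorem A.1(b).

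By (2), $|\nabla\log D_N|^2\le N\Gamma^2$. Theorem A.1(c) for $P_N$ now yields
$$
\mathbb E_N[D_N\log D_N]\le\frac1{2cN}\,\mathbb E_N^h|\nabla\log D_N|^2\le\frac1{2c}\,\mathbb E_N^h\Gamma^2\le C.\qquad\square
$$

The entropy bound gives $\mathbb E_N[D_N\mathbf 1_{D_N>L}]\le C/\log L$ for $L>1$. Consequently, if $X\sim P_N$ and $\delta_N\in[0,1]$ are random variables on a common probability space, then
$$
\delta_N\to0\ \text{in probability}\quad\Longrightarrow\quad\mathbb E[D_N(X)\,\delta_N]\to0 . \tag{3}
$$

## 3. The limiting measure

Let $L_x:=N^{-1}\sum_j\delta_{x_j}$. The energy $I_W$ and the equilibrium measure $\mu_W$ of an external field $W$ are defined in the Appendix. The uniqueness argument below is an instance of McCann's displacement convexity [19].

**Proposition 3.1.** *There is an even probability measure $\mu$ such that $L_x\to\mu$ weakly in probability, both under $P_N^h$ and under $P_N$. It is the equilibrium measure of $V:=Q+h*\mu$, and $\|V_N^{(j)}-V^{(j)}\|_\infty\to0$ for $j=0,1,2$.*

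*Proof.* The density $P^h_N$ is proportional to $e^{-N^2F(L_x)}P_{N,Q}$, where $F(\nu):=\frac12\iint h(s-t)\,d\nu(s)\,d\nu(t)$ is bounded and weakly continuous. We show that $I_Q+F$ has only one minimizer.

A measure $\nu$ of finite energy has a quantile function $q\in L^2(0,1)$, and
$$
(I_Q+F)(\nu)=\int_0^1\Big(Q(q)-\frac{\alpha^h}2q^2\Big)du+\frac{\alpha^h}2\Big(\int_0^1q\,du\Big)^2+\iint_{v<u}g\big(q(u)-q(v)\big)\,du\,dv,
$$
where $g(s):=h(s)+\alpha^hs^2/2-2\log s$ is convex on $(0,\infty)$. On the convex set of quantile functions, the first term is strictly convex and the other two are convex. So the minimizer $\mu$ is unique, and hence even. By Theorem A.2, $L_x\to\mu$ in probability under $P_N^h$.

In particular $\mu_N\to\mu$ weakly. The translates of $h^{(j)}$ are uniformly bounded and uniformly Lipschitz, so $\|V_N^{(j)}-V^{(j)}\|_\infty\to0$. Therefore
$$
P_N\le e^{2N^2\|V_N-V\|_\infty}P_{N,V}=e^{o(N^2)}P_{N,V}.
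$$
Theorem A.2 for $P_{N,V}$ now shows that $L_x\to\mu_V$ in probability under $P_N$. By (3), the same holds under $P_N^h$. Hence $\mu=\mu_V$. $\square$

The field $V$ is even and $C^3$, with $V''\ge c$. By Theorem A.3, $\mu$ has support $[-b,b]$ and a continuous density, and
$$
\pi^2\mu(x)^2=\int\frac{V'(x)-V'(y)}{x-y}\,d\mu(y)-\frac{V'(x)^2}4>0,\qquad |x|<b. \tag{4}
$$

## 4. The kernel in the bulk

In this section $x,y,z$ are real numbers. Let $p_n$ be the orthonormal polynomials, with positive leading coefficients, for the weight $e^{-NV_N}$. Put $\varphi_n:=p_ne^{-NV_N/2}$, and let
$$
K(x,y):=\sum_{n<N}\varphi_n(x)\varphi_n(y)
$$
be the reproducing kernel of $H:=\operatorname{span}(\varphi_0,\dots,\varphi_{N-1})$. The correlation functions of $P_N$ are
$$
\rho_N^k(u_1,\dots,u_k)=\frac{(N-k)!}{N!}\det[K(u_i,u_j)]_{i,j\le k}. \tag{5}
$$
We abbreviate $\rho_N(x):=\rho_N^1(x)=K(x,x)/N$.

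For $v,v'\in\mathbb R^2$ write $[v,v']:=v_1v_2'-v_2v_1'$. The Christoffel–Darboux formula reads
$$
(x-y)K(x,y)=[\Phi(x),\Phi(y)],\qquad \Phi:=\sqrt r\begin{pmatrix}\varphi_N\\ \varphi_{N-1}\end{pmatrix},\qquad r:=\int y\,\varphi_N\varphi_{N-1}\,dy>0. \tag{6}
$$
Define
$$
w(x,y):=\frac{V_N'(x)-V_N'(y)}{x-y}\ge c,\qquad A_i(x):=\int w(x,y)\Phi_i(y)^2dy,\qquad B(x):=\int w(x,y)\Phi_1(y)\Phi_2(y)\,dy .
$$
The field $V_N$ grows at least quadratically, and $V_N'$ has constant sign on each half-line. Hence $V_N'e^{-NV_N}$ times any polynomial is integrable, and the integrations by parts below have no boundary terms.

The two identities in the next lemma are known from the theory of ladder operators [3, 9, 10, 27]. The idea of extracting local limits from such differential equations appears in the physics literature; see [15]. We give the proofs in full.

**Lemma 4.1.** *We have*
$$
\Phi'=NM\Phi,\qquad M:=\begin{pmatrix}-B-V_N'/2&A_1\\-A_2&B+V_N'/2\end{pmatrix}, \tag{7}
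$$
*and*
$$
\det M(x)=\int w(x,y)\rho_N(y)\,dy-\frac{V_N'(x)^2}4. \tag{8}
$$

*Proof.* Let $n\in\{N-1,N\}$. If $\deg p<N$, then $p'$ is orthogonal to $p_n$, so
$$
\int p\,p_n'\,e^{-NV_N}=N\int p\,p_nV_N'\,e^{-NV_N}.
$$
Thus $p_n'e^{-NV_N/2}$, which lies in $H$, is the projection of $NV_N'\varphi_n$ onto $H$:
$$
\varphi_n'(x)+\frac N2V_N'(x)\varphi_n(x)=N\int K(x,y)V_N'(y)\varphi_n(y)\,dy .
$$
Insert $V_N'(y)=V_N'(x)-(x-y)w(x,y)$ and use (6), together with $\varphi_N\perp H$ and $\varphi_{N-1}\in H$. This gives (7).

For (8), we first note that
$$
\int(z-y)K(z,y)^2dz=-\Phi_1(y)\Phi_2(y),\qquad \int V_N'(z)(z-y)K(z,y)^2dz=\rho_N(y). \tag{9}
$$
The first identity follows from (6) and the reproducing property. For the second, fix $y$ and write $K(z,y)=p(z)e^{-NV_N(z)/2}$ with $\deg p<N$. Integration by parts turns $N$ times the integral into
$$
\int p(z)\big(p(z)+2(z-y)p'(z)\big)e^{-NV_N(z)}dz,
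$$
which equals $K(y,y)$ by the reproducing property.

Now use (6), then the symmetry in $y,z$ with $z-y=(z-x)-(y-x)$, and finally (9):
$$
\begin{aligned}
A_1A_2-B^2&=\frac12\iint w(x,y)\,w(x,z)\,(z-y)^2K(z,y)^2\,dy\,dz\\
&=\iint w(x,y)\big(V_N'(z)-V_N'(x)\big)(z-y)K(z,y)^2\,dy\,dz\\
&=\int w(x,y)\rho_N(y)\,dy+V_N'(x)B .
\end{aligned}
$$
Since $\det M=A_1A_2-(B+V_N'/2)^2$, this proves (8). $\square$

The similarity of (4) and (8) leads to the sine kernel.

**Proposition 4.2.** *Let $I\subset(-b,b)$ be a compact interval of positive length, and let $T>0$. Uniformly for $x,y\in I$ with $N|x-y|\le T$,*
$$
\frac1NK(x,y)=\mu(y)\,\mathbb S\big(N\mu(y)(x-y)\big)+o(1). \tag{10}
$$
*Moreover, for all large $N$,*
$$
\sup_{x\in I}\int(x-y)^2K(x,y)^2dy\le C. \tag{11}
$$

*Proof. Step 1: the coefficients.* For $n\le N$, integration by parts gives
$$
\int yV_N'(y)\varphi_n(y)^2dy=\frac{2n+1}N\le3. \tag{12}
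$$
As $yV_N'(y)\ge cy^2$, the Cauchy–Schwarz inequality yields $r\le C$. For $x\in I$ and all $y$,
$$
|w(x,y)|+|\partial_xw(x,y)|\le C\big(1+|V_N'(y)|\big)\le C\big(1+yV_N'(y)\big).
$$
For $|y|\le b+1$ this follows from the local bounds on $V_N''$ and $V_N'''$. For $|y|>b+1$ it follows from $|x-y|\ge1$. By (12), $M$ and $M'$ are therefore bounded on $I$, uniformly in $N$.

Proposition 3.1 shows that $\rho_N\to\mu$ weakly and that $w$ converges uniformly to the difference quotient of $V'$. By (12), the range $|y|>L\ge1$ contributes at most $C/L$ to the integral in (8). Comparing (8) with (4), we get
$$
\det M(x)\to\pi^2\mu(x)^2 . \tag{13}
$$
The convergence is uniform on $I$, because these functions are uniformly Lipschitz.

*Step 2: the diagonal.* Letting $y\to x$ in (6) and using (7), we find
$$
\rho_N=[M\Phi,\Phi]=A_2\Phi_1^2-(2B+V_N')\Phi_1\Phi_2+A_1\Phi_2^2 .
$$
This quadratic form in $\Phi$ has bounded coefficients, positive diagonal entries and determinant $\det M$. By (13), $|\Phi|^2\le C\rho_N$ on $I$ for large $N$.

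Since $M$ has trace zero, $M^2=-(\det M)\,\mathrm{Id}$. Hence the terms of order $N$ in the derivative vanish:
$$
\rho_N'=[M'\Phi,\Phi]+N[M^2\Phi,\Phi]+N[M\Phi,M\Phi]=[M'\Phi,\Phi].
$$
Thus $|\rho_N'|\le C\rho_N$ on $I$. As $\int_I\rho_N\le1$, it follows that $\rho_N$, $\rho_N'$ and $\Phi$ are uniformly bounded on $I$. The weak convergence $\rho_N\to\mu$ is therefore uniform convergence on $I$. Also (11) follows, since by (6) the integral there equals $r|\Phi(x)|^2$.

*Step 3: off the diagonal.* Let $x=y+s/N$ with $0<|s|\le T$, and put $\omega:=\sqrt{\det M(y)}$. Between $y$ and $x$, the matrix $M$ differs from $M(y)$ by $O(1/N)$. So (7) and variation of constants give
$$
\Phi(x)=e^{sM(y)}\Phi(y)+O(|s|/N),\qquad e^{sM(y)}=\cos(\omega s)\,\mathrm{Id}+\frac{\sin(\omega s)}\omega M(y).
$$
Inserting this into (6), we obtain
$$
\frac1NK(x,y)=\frac{[\Phi(x),\Phi(y)]}s=\frac{\sin(\omega s)}{\omega s}\,\rho_N(y)+O(1/N).
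$$
Since $\omega\to\pi\mu(y)$ and $\rho_N(y)\to\mu(y)$ uniformly on $I$, this proves (10). $\square$

## 5. Conditioning on $k$ particles

Let $E\subset L^2(\mathbb R)$ be a real subspace with orthonormal basis $f_1,\dots,f_n$, and put
$$
\Psi_E(x):=(n!)^{-1/2}\det[f_i(x_j)]_{i,j\le n}.
$$
Then $\Psi_E^2$ is a symmetric probability density that does not depend on the basis. We regard it as the law $\mathbb P_E$ of a random $n$-point set. This set has intensity $\sum_if_i^2$. In this notation, $P_N=\mathbb P_H$.

The following coupling is due to Lyons [18] in the discrete case. For the continuous case and its application to conditioned processes, see Goldman [13] and Møller and O'Reilly [20]. The proof by the Cauchy–Schwarz inequality is essentially the one in Tripathi's thesis [28].

**Lemma 5.1.** *If $\{0\}\neq E'\subset E$, there are random sets $Y\sim\mathbb P_{E'}$ and $X\sim\mathbb P_E$ with $Y\subset X$.*

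*Proof.* By composing couplings, we may assume that $E$ is spanned by $E'$ and a unit vector $f\perp E'$. Let $x^{(j)}$ be the vector $x\in\mathbb R^n$ with its $j$th coordinate deleted. For antisymmetric $\phi\in L^2(\mathbb R^{n-1})$ define
$$
(f\wedge\phi)(x):=\frac1{\sqrt n}\sum_{j=1}^n(-1)^{j-1}f(x_j)\phi(x^{(j)}),\qquad \iota\phi:=\int f(s)\phi(s,\cdot)\,ds .
$$
Multiplying out gives, for antisymmetric $\phi$ and $\chi$,
$$
\langle f\wedge\phi,f\wedge\chi\rangle=\langle\phi,\chi\rangle-(n-1)\langle\iota\phi,\iota\chi\rangle .
$$
In particular, $\|f\wedge\phi\|\le\|\phi\|$. Moreover, $\iota\Psi_{E'}=0$, and $f\wedge\Psi_{E'}=\Psi_E$ by Laplace expansion.

Let $A\subset\mathbb R^{n-1}$ be a symmetric Borel set, and put $A^+:=\{x:x^{(j)}\in A\text{ for some }j\}$. For $\phi:=\mathbf 1_A\Psi_{E'}$, the function $f\wedge\phi$ vanishes outside $A^+$. Hence
$$
\mathbb P_{E'}(A)=\langle\Psi_{E'},\phi\rangle=\langle\Psi_E,f\wedge\phi\rangle\le\mathbb P_E(A^+)^{1/2}\,\mathbb P_{E'}(A)^{1/2}.
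$$
So $\mathbb P_{E'}(A)\le\mathbb P_E(A^+)$. Now apply Theorem A.4 to nondecreasing vectors, with the closed relation "$y=x^{(j)}$ for some $j$". $\square$

**Corollary 5.2.** *Let $N>k$, and let $u\in\mathbb R^k$ be such that $G:=[K(u_i,u_j)]_{i,j\le k}$ is invertible. There are a random set $X\sim P_N$ and points $z_1,\dots,z_k\in X$ with the following properties. If $X'$ is obtained from $X$ by replacing $z_1,\dots,z_k$ with $u_1,\dots,u_k$, then*
$$
\rho^{h,k}_{N,Q}(u)=\rho_N^k(u)\,\mathbb E\,D_N(X'). \tag{14}
$$
*Furthermore,*
$$
\mathbb E\sum_{i=1}^k(z_i-u_1)^2\le\|G^{-1}\|\sum_{i=1}^k\int(y-u_1)^2K(y,u_i)^2dy. \tag{15}
$$

*Proof.* The functions $K(\cdot,u_i)$ have Gram matrix $G$. Their orthogonal complement in $H$ is $H':=\{f\in H:f(u_1)=\dots=f(u_k)=0\}$. Choose an orthonormal basis $f_1,\dots,f_N$ of $H$ whose last $N-k$ elements span $H'$. The matrix defining $\Psi_H(u,y)$, for $y\in\mathbb R^{N-k}$, is then block triangular. It follows that
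$$
P_N(u,y)=\rho_N^k(u)\,\Psi_{H'}(y)^2 .
$$
Take $Y\subset X$ from Lemma 5.1 for the pair $H'\subset H$, and let $z_1<\dots<z_k$ be the points of $X\setminus Y$. Multiplying the last display by $D_N(u,y)$ and integrating over $y$ gives (14).

The intensity of $X\setminus Y$ is the difference of the intensities of $X$ and $Y$. With $v(y):=(K(y,u_i))_{i\le k}$, it equals
$$
\sum_{i\le k}f_i(y)^2=v(y)^TG^{-1}v(y)\le\|G^{-1}\|\,|v(y)|^2 .
$$
This gives (15). $\square$

## 6. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* The properties of $\mu$ were established in Section 3. By symmetry,
$$
\int g\,\rho^{h,k}_{N,Q}\,d^kt=\mathbb E_N^h\int g\,dL_x^{\otimes k}+O(1/N).
$$
The map $\nu\mapsto\int g\,d\nu^{\otimes k}$ is bounded and weakly continuous, so the claim follows from Proposition 3.1. $\square$

*Proof of Theorem 1.2.* By compactness and the continuity of the limit, it suffices to prove convergence along sequences $a_N\to a\in(-b,b)$ and $t^{(N)}\to t\in\mathbb R^k$. Put
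$$
u_i:=a_N+\frac{t_i^{(N)}}{N\mu(a_N)},\qquad G:=[K(u_i,u_j)],\qquad \Sigma:=[\mathbb S(t_i-t_j)].
$$
By (10) and (5),
$$
G/N\to\mu(a)\Sigma,\qquad \rho_N^k(u)\to\mu(a)^k\det\Sigma. \tag{16}
$$
It remains to show that $\rho^{h,k}_{N,Q}(u)-\rho_N^k(u)\to0$. If $G$ is singular, both terms vanish. Otherwise take $X$, $X'$ and $z_1,\dots,z_k$ from Corollary 5.2, and set
$$
\eta:=\sum_{i=1}^k(\delta_{u_i}-\delta_{z_i}),\qquad \delta_N:=\min\Big\{1,\sum_{i=1}^k|u_i-z_i|\Big\}.
$$
For every $C^1$ function $g$ we have $|\int g\,d\eta|\le2k(\|g\|_\infty+\|g'\|_\infty)\,\delta_N$. Since $\xi_{X'}=\xi_X+\eta$, the difference
$$
\Delta:=\mathcal U(X')-\mathcal U(X)=-\int h*\xi_X\,d\eta-\frac12\int h*\eta\,d\eta
$$
satisfies $|\Delta|\le C(1+\Gamma(X))\,\delta_N$. As $\delta_N\le1$, this implies
$$
|e^\Delta-1|\le|\Delta|e^{|\Delta|}\le\delta_N\,e^{2C(1+\Gamma(X))}.
$$
We have $D_N(X')=D_N(X)e^\Delta$ and $\mathbb ED_N(X)=1$. So (14), the Cauchy–Schwarz inequality and Lemma 2.1 yield
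$$
\begin{aligned}
\big|\rho^{h,k}_{N,Q}(u)-\rho_N^k(u)\big|&\le\rho_N^k(u)\,\mathbb E\big[D_N(X)\,|e^\Delta-1|\big]\\
&\le\rho_N^k(u)\,\big(\mathbb E_N^he^{4C(1+\Gamma)}\big)^{1/2}\big(\mathbb E[D_N(X)\delta_N^2]\big)^{1/2}\\
&\le C'\rho_N^k(u)\,\big(\mathbb E[D_N(X)\delta_N]\big)^{1/2}.
\end{aligned} \tag{17}
$$

If $\det\Sigma=0$, then $\rho_N^k(u)\to0$ by (16). The last expectation in (17) is at most $1$, so (17) tends to zero.

If $\det\Sigma\ne0$, then $\|G^{-1}\|=O(1/N)$ by (16). By (11) and the identity $\int K(y,u_i)^2dy=K(u_i,u_i)$,
$$
\int(y-u_1)^2K(y,u_i)^2dy\le2\int(y-u_i)^2K(y,u_i)^2dy+2(u_i-u_1)^2K(u_i,u_i)\le C .
$$
Hence (15) gives $\mathbb E\sum_i(z_i-u_1)^2=O(1/N)$. Since $u_i-u_1\to0$, we conclude that $\delta_N\to0$ in probability. By (3), the right-hand side of (17) tends to zero. $\square$

## Appendix: Classical results used in the proofs

We begin with the consequences of uniform log-concavity. Part (c) is the logarithmic Sobolev inequality of Bakry and Émery [2]; for convex domains see [5, Section 3]. Parts (a) and (b) follow from it by linearization and by Herbst's argument; see [1, Sections 2.3 and 4.4]. For their use on ordered configurations of log-gases, see [6].

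**Theorem A.1.** *Let a probability measure have density $e^{-\mathcal H}$ on an open convex subset of $\mathbb R^N$, where $\mathcal H\in C^2$ and $\operatorname{Hess}\mathcal H\ge\kappa\,\mathrm{Id}$ with $\kappa>0$. Let $f$ be Lipschitz with constant $\ell$. Then:*

(a) $\operatorname{Var}f\le\kappa^{-1}\,\mathbb E|\nabla f|^2$;

(b) $\mathbb Ee^{f-\mathbb Ef}\le e^{\ell^2/(2\kappa)}$;

(c) *if $\mathbb Ee^f=1$, then $\mathbb E[fe^f]\le(2\kappa)^{-1}\,\mathbb E[|\nabla f|^2e^f]$.*

Let $W$ be continuous with $W(t)/\log|t|\to\infty$ as $|t|\to\infty$. For a probability measure $\nu$ on $\mathbb R$, put
$$
I_W(\nu):=\int W\,d\nu-\iint\log|s-t|\,d\nu(s)\,d\nu(t),
$$
with $I_W(\nu):=\infty$ if $\int W\,d\nu=\infty$. This functional has a unique minimizer $\mu_W$, the *equilibrium measure* of $W$ [1, Lemma 2.6.2]. The next statement follows from the large deviation principle of Ben Arous and Guionnet ([4]; [1, Theorem 2.6.1]) and Varadhan's lemma [12, Theorem III.17].

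**Theorem A.2.** *Let $F$ be a bounded, weakly continuous function on the probability measures on $\mathbb R$. Then $I_W+F$ attains its minimum. Suppose the minimizer is unique, and let $O$ be a weak neighborhood of it. Then there is $\varepsilon>0$ such that, for all large $N$, the probability measure proportional to $e^{-N^2F(L_x)}P_{N,W}$ gives mass at most $e^{-\varepsilon N^2}$ to the event $\{L_x\notin O\}$.*

For the first assertion of the following theorem, see [23, Chapter IV] or [22, Section 11.2]. The formula is in [21, Theorem 2.3].

**Theorem A.3.** *Let $W\in C^3(\mathbb R)$ be even with $\inf W''>0$. Then the support of $\mu_W$ is an interval $[-b,b]$, and $\mu_W$ has a continuous density that is positive on $(-b,b)$. For $|x|<b$,*
$$
\pi^2\mu_W(x)^2=\int\frac{W'(x)-W'(y)}{x-y}\,d\mu_W(y)-\frac{W'(x)^2}4 .
$$

The last result is a special case of Strassen's theorem [26, Theorem 11].

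**Theorem A.4.** *Let $P$ and $P'$ be Borel probability measures on closed subsets $\mathcal X$ and $\mathcal Y$ of Euclidean spaces, and let $R\subset\mathcal X\times\mathcal Y$ be closed. Suppose that*
$$
P'(A)\le P\big(\{x:(x,y)\in R\text{ for some }y\in A\}\big)
$$
*for all open $A\subset\mathcal Y$. Then there is a probability measure on $R$ with marginals $P$ and $P'$.*

## References

[1] Anderson, G. W., Guionnet, A. and Zeitouni, O. (2010). *An Introduction to Random Matrices.* Cambridge Univ. Press.

[2] Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. *Lecture Notes in Math.* **1123** 177–206.

[3] Basor, E. and Chen, Y. (2009). Painlevé V and the distribution function of a discontinuous linear statistic in the Laguerre unitary ensembles. *J. Phys. A* **42** 035203.

[4] Ben Arous, G. and Guionnet, A. (1997). Large deviations for Wigner's law and Voiculescu's non-commutative entropy. *Probab. Theory Related Fields* **108** 517–542.

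[5] Bobkov, S. G. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* **10** 1028–1052.

[6] Bourgade, P., Erdős, L. and Yau, H.-T. (2014). Universality of general β-ensembles. *Duke Math. J.* **163** 1127–1190.

[7] Bourgade, P. and Huang, J. (2026). Loop equations characterize random matrix statistics. arXiv:2607.07617.

[8] Boutet de Monvel, A., Pastur, L. and Shcherbina, M. (1995). On the statistical mechanics approach in the random matrix theory: Integrated density of states. *J. Stat. Phys.* **79** 585–611.

[9] Chen, Y. and Ismail, M. E. H. (1997). Ladder operators and differential equations for orthogonal polynomials. *J. Phys. A* **30** 7817–7829.

[10] Chen, Y. and Ismail, M. E. H. (2005). Jacobi polynomials from compatibility conditions. *Proc. Amer. Math. Soc.* **133** 465–472.

[11] Deift, P., Kriecherbauer, T., McLaughlin, K. T.-R., Venakides, S. and Zhou, X. (1999). Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory. *Comm. Pure Appl. Math.* **52** 1335–1425.

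[12] den Hollander, F. (2000). *Large Deviations.* Amer. Math. Soc.

[13] Goldman, A. (2010). The Palm measure and the Voronoi tessellation for the Ginibre process. *Ann. Appl. Probab.* **20** 90–128.

[14] Götze, F. and Venker, M. (2014). Local universality of repulsive particle systems and random matrices. *Ann. Probab.* **42** 2207–2242.

[15] Kanzieper, E. and Freilikher, V. (1999). Spectra of large random matrices: A method of study. In *Diffuse Waves in Complex Media* 165–211. Kluwer.

[16] Kriecherbauer, T. and Venker, M. (2018). Edge statistics for a class of repulsive particle systems. *Probab. Theory Related Fields* **170** 617–655.

[17] Levin, E. and Lubinsky, D. S. (2008). Universality limits in the bulk for varying measures. *Adv. Math.* **219** 743–779.

[18] Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* **98** 167–212.

[19] McCann, R. J. (1997). A convexity principle for interacting gases. *Adv. Math.* **128** 153–179.

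[20] Møller, J. and O'Reilly, E. (2021). Couplings for determinantal point processes and their reduced Palm distributions with a view to quantifying repulsiveness. *J. Appl. Probab.* **58** 469–483.

[21] Pastur, L. and Shcherbina, M. (2008). Bulk universality and related properties of Hermitian matrix models. *J. Stat. Phys.* **130** 205–250. Numbering as in arXiv:0705.1050.

[22] Pastur, L. and Shcherbina, M. (2011). *Eigenvalue Distribution of Large Random Matrices.* Amer. Math. Soc.

[23] Saff, E. B. and Totik, V. (1997). *Logarithmic Potentials with External Fields.* Springer.

[24] Schubert, K. and Venker, M. (2015). Empirical spacings of unfolded eigenvalues. *Electron. J. Probab.* **20**.

[25] Shcherbina, M. (2011). Orthogonal and symplectic matrix models: Universality and other properties. *Comm. Math. Phys.* **307** 761–790.

[26] Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* **36** 423–439.

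[27] Tracy, C. A. and Widom, H. (1994). Fredholm determinants, differential equations and matrix models. *Comm. Math. Phys.* **163** 33–72.

[28] Tripathi, R. (2019). *Determinantal Processes and Stochastic Domination.* Master's thesis, Indian Institute of Science. arXiv:2009.09141.

[29] Venker, M. (2013). Particle systems with repulsion exponent β and random matrices. *Electron. Commun. Probab.* **18**.
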